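\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\ttt}{{}^\theta}
\newcommand{\RR}{\mathcal R}
\newcommand{\BB}{\mathcal B}
\newcommand{\ff}{\mathbf f}
\newcommand{\mm}{\mathbf m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\Qt}{\mathsf Q^\theta_+}
\newcommand{\acts}{\triangleleft}
\newcommand{\chq}{\operatorname{ch}_q}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Irr}{Irr}
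\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\ad}{ad}

\title[Framed orientifold KLR algebras]{Representations of framed orientifold KLR algebras and a character formula for the Enomoto--Kashiwara algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the orientifold Khovanov--Lauda--Rouquier algebras of a quiver with an involution fixing no vertex, for an arbitrary framing and over an arbitrary field. We first prove a formula of Weyl--Kac--Borcherds type for the characters of the irreducible Enomoto--Kashiwara modules with dominant highest weight, and show that it counts the irreducible representations of these algebras. We then classify and construct the irreducible representations in type $\mathtt A_\infty$ for every framing and, in characteristic zero, determine the global dimension. This extends results of Prze\'zdziecki for the trivial framing.
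\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Khovanov--Lauda--Rouquier (KLR) algebras of a quiver categorify one half of the associated quantum group \cite{KL1,KL2,Rou}. As a result, their irreducible graded modules are counted by the Kostant partition function, whatever the ground field. In finite type, Kleshchev and Ram \cite{KR} turned this count into an explicit classification by Lyndon words.

Affine Hecke algebras of type $\mathtt B$ lead to a second family of graded algebras \cite{VV,PW}, now called orientifold KLR algebras. Such an algebra $\ttt\RR(\beta;\lambda)$ depends on a quiver with an involution $\theta$, a dimension vector $\beta$ and a framing $\lambda$. These algebras and their variants occur in Schur--Weyl duality for quantum symmetric pairs \cite{AP}, in the theory of two-boundary Temperley--Lieb algebras \cite{BDDMP}, and in that of shifted twisted Yangians \cite{SSX}. Varagnolo and Vasserot \cite{VV} proved, in characteristic zero, that they categorify the irreducible highest weight modules $\ttt V(\lambda)$ over an algebra defined by Enomoto and Kashiwara \cite{EK1}.

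The categorification theorem does not say how many irreducible representations there are, because $\ttt V(\lambda)$ is only given as the quotient of a Verma module by the radical of a form. For the quiver $\mathtt A_\infty$ and $\lambda=0$, a basis of $\ttt V(\lambda)$ was found in \cite{EK2}. In the same case, Prze\'zdziecki \cite[Theorem 4.10, Corollary 4.11]{P} classified the irreducible representations by $\theta$-good words and computed the global dimension. He left non-trivial framings and other quivers for future study. Two further cases are accessible by other means. The small framings coming from affine Hecke algebras are covered, over $\CC$ and under restrictions on the parameters, by Kato's exotic Deligne--Langlands correspondence \cite{Kato}. If $\theta$ swaps two disjoint copies of a quiver, one obtains Webster's algebras up to Morita equivalence, see \cite{SSX}.

In this paper we allow every framing and every field. Our first result (Theorems \ref{thm:char} and \ref{thm:count}) applies to any loop-free quiver on which $\theta$ fixes no vertex. It says that both the character of $\ttt V(\lambda)$ and the generating series of the numbers of irreducible graded $\ttt\RR(\beta;\lambda)$-modules are equal to
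\[
\frac{\sum_{w\in W}\det(w)\,w(e^{\Lambda+\rho}S_\lambda)}
{e^{\rho}\prod_{\alpha\in\Phi^+}(1-e^{-\alpha-\theta(\alpha)})^{\operatorname{mult}\alpha}}.
\]
The denominator runs over the positive roots of the quiver. The numerator belongs to a folded Cartan matrix, with Weyl group $W$, Weyl vector $\rho$ and a dominant weight $\Lambda$ read off from $\lambda$. The correction $S_\lambda$ is explicit, and equals $1$ for simply laced quivers.

Our second result (Theorem \ref{thm:main}) is the classification in type $\mathtt A_\infty$. The irreducible representations are built as iterated heads of induced modules. They are indexed by the multisegments satisfying a system of linear inequalities and a parity condition. Equivalently, they are indexed by pairs consisting of an index for $\lambda=0$ and a Gelfand--Tsetlin pattern for the odd orthogonal representation of highest weight $\Lambda$. A change of invariant is unavoidable here: the highest words used in \cite{P} need not separate irreducibles when $\lambda\ne0$ (Remark \ref{rem:words}). Finally, Proposition \ref{prop:gldim} determines the global dimension in characteristic zero. It is infinite for most framings.

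The paper is organized as follows. In \S\ref{sec:klr} we attach to each irreducible representation its string, in the sense of \cite{BZ,Lit}. In \S\ref{sec:EK} we construct a $\theta$-twisted version of the quantum Casimir operator \cite[\S6.1]{Lus}, and use the argument of Kac and Borcherds \cite{Kac,Bor} to reduce the character formula to quivers with two vertices. The hardest of these is treated by contracting arrows, a device used for ordinary KLR algebras by Maksimau \cite{Mak}. In \S\ref{sec:rep} we derive inequalities for strings in type $\mathtt A_\infty$, modelled on those of Littelmann \cite{Lit}, and use the character formula to show that they are sufficient. The appearance of a folded root system has a classical counterpart in the work of Varchenko and Young \cite{VY} on cyclotomic discriminantal arrangements, although we do not use their results.

\section*{Future work}

We do not treat involutions with fixed vertices, for which the proof of Lemma \ref{lem:crystal} breaks down. Outside type $\mathtt A_\infty$ we count the irreducible representations without listing their strings, and it would be useful to have such a list for cyclic quivers. The finiteness statement in Proposition \ref{prop:gldim} is proved only in characteristic zero.

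\section{Orientifold KLR algebras}\label{sec:klr}

\subsection{Notation}

Let $\Bbbk$ be a field. Let $\Gamma$ be a quiver without loops, with vertex set $J$ and a contravariant involution $\theta$ \cite[Definition 2.10]{P}. \emph{We assume throughout that $\theta(i)\ne i$ for all $i\in J$.} A dimension vector involves only finitely many vertices, so we may take $J$ finite. Put $i\cdot i=2$, and for $i\neq j$ let $-i\cdot j$ be the number of arrows joining $i$ and $j$. Let $\Phi^+$ be the set of positive roots of the corresponding Kac--Moody algebra.

Fix a set $I\subset J$ of representatives of the $\theta$-orbits. Put $\gamma_i=i+\theta(i)$ and $\Qt=\bigoplus_{i\in I}\N\gamma_i$. For $\beta=\sum_{i\in I}k_i\gamma_i$, write $\|\beta\|_\theta=\sum k_i$. Define a symmetric form by
\[
(\gamma_i,\gamma_j)=i\cdot(j+\theta(j)),\qquad d_i=(\gamma_i,\gamma_i)=2+i\cdot\theta(i).
\]
Then $(\gamma_i,\gamma_j)\le0$ for distinct $i,j\in I$. We call $i$ \emph{real} if $d_i\in\{1,2\}$ and \emph{imaginary} if $d_i\le0$.

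Fix a framing $\lambda\in\N[J]$ and put $\ell_i=\lambda(i)+\lambda(\theta(i))$. Embed $\bigoplus_{i\in I}\Q\gamma_i$ in a finite-dimensional space $\mathfrak t$ to which the form extends non-degenerately, and choose $\Lambda,\rho\in\mathfrak t$ with
\[
(\Lambda,\gamma_i)=\ell_i,\qquad(\rho,\gamma_i)=d_i/2.
\]
Let $W$ be generated by the reflections $r_i(\mu)=\mu-2d_i^{-1}(\mu,\gamma_i)\gamma_i$ for real $i$. It is the Weyl group of a generalized Cartan matrix. We write $|\mu|^2=(\mu,\mu)$ and
\[
D=\prod_{\alpha\in\Phi^+}(1-e^{-\alpha-\theta(\alpha)})^{\operatorname{mult}\alpha}.
\]

\subsection{Reminder on orientifold KLR algebras}\label{ss:reminder}

Let $\beta\in\Qt$ and $n=\|\beta\|_\theta$. We abbreviate to $\RR_\beta$ the graded $\Bbbk$-algebra $\ttt\RR(\beta;\lambda)$ of \cite[Definitions 2.4, 2.11]{P}. Its generators are $x_1,\dots,x_n$, $\tau_0,\dots,\tau_{n-1}$, and idempotents $e(\nu)$ indexed by the words $\nu=\nu_1\cdots\nu_n$ in $J$ with $\sum\gamma_{\nu_k}=\beta$. The generators other than $\tau_0$ satisfy the KLR relations. The element $\tau_0$ replaces $\nu_1$ by $\theta(\nu_1)$, and
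\begin{equation}\label{eq:tau0}
\tau_0^2e(\nu)=\pm x_1^{\ell_{\nu_1}}e(\nu).
\end{equation}
The degrees of $x_l$, $\tau_0e(\nu)$ and $\tau_ke(\nu)$ ($k\geq1$) are $2$, $\ell_{\nu_1}$ and $-\nu_k\cdot\nu_{k+1}$.

By \cite[Propositions 2.7, 2.9]{P}, $\RR_\beta$ acts faithfully on its polynomial representation $\bigoplus_\nu\Bbbk[x_1,\dots,x_n]e(\nu)$, and has a PBW basis $\{\tau_wx_1^{a_1}\cdots x_n^{a_n}e(\nu)\}$, with $w$ running over the signed permutations. In particular, it is finite over the central subalgebra of symmetric polynomials in the $x_l^2$, and its irreducible graded modules are finite-dimensional. Let $\Irr(\beta)$ be the set of these modules, up to isomorphism and shift.

The character of a finite-dimensional graded module is $\chq M=\sum_\nu\dim_q(e(\nu)M)\,\nu$. If $N$ is a module over an ordinary KLR algebra, $M\acts N$ denotes the module induced from $M\otimes N$ \cite[\S4.2]{P}. The PBW basis gives the \emph{shuffle rule}: $\chq(M\acts N)$ is obtained by taking a word $\mu$ of $M$ and a word $\nu'\nu''$ of $N$, cut in any place, and shuffling the three words $\mu$, $\ttt\nu'$, $\nu''$. Here $\ttt\nu'$ is $\nu'$ reversed, with $\theta$ applied to each letter. Each shuffle is weighted by $q^{\deg\tau_w}$ for the corresponding shortest coset representative $w$.

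Let $G_\beta$ be the $\Q(q)$-span of the characters of $\RR_\beta$-modules, and $G=\bigoplus G_\beta$. We give $G_\beta$ the weight $\Lambda-\beta$, and let $T_i$ act on it by $q^{(\Lambda-\beta,\gamma_i)}$. Let $E_i$ delete the last letter of a word if it is $i$, and kill the word otherwise. This operator comes from restriction, so it preserves $G$. The $E_i$ satisfy the $q$-Serre relations on $G$, by the categorified Serre relations for KLR algebras \cite{KL2,Rou}.

Let $L(i^s)$ be the irreducible nil-Hecke module with character $[s]!\,i^s$. Recall that $x_1^{s-1}$ is non-zero on it if $s\geq1$. Define $F_j\chq M=\chq(M\acts L(j))$. Then
\begin{equation}\label{eq:EF}
E_iF_j=q^{-i\cdot j}F_jE_i+\delta_{ij}+\delta_{\theta(i)j}T_i .
\end{equation}
Indeed, the last letter of a shuffle either comes from $M$, or is the new letter $j$, or is $\theta(j)$. In the third case the new letter has crossed every other letter twice and has been reflected once.

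\subsection{Strings}

The next lemma adapts a standard argument \cite{GV}, \cite[\S3.2]{KL1}, \cite[\S8]{VV}. We include the proof because $\Bbbk$ is arbitrary. Let $M_{(i^s)}$ be the sum of the $e(\nu)M$ with $\nu$ ending in $i^s$.

\begin{lemma}\label{lem:crystal}
If $L'$ is irreducible and $E_i\chq L'=0$, then $L=\hd(L'\acts L(i^s))$ is irreducible and $L_{(i^s)}\cong L'\otimes L(i^s)$. Every irreducible $L$ arises in this way, with $s$ maximal such that $E_i^s\chq L\ne0$.
\end{lemma}

\begin{proof}
No word of $L'$ ends in $i$, and $\theta(i)\ne i$. By the shuffle rule, $(L'\acts L(i^s))_{(i^s)}=L'\otimes L(i^s)$. This subspace is irreducible over the parabolic subalgebra and generates the induced module. Hence $M_{(i^s)}=0$ for every proper submodule $M$, which proves the first claim. For the second, choose an irreducible submodule $L'\otimes L(i^s)$ of $L_{(i^s)}$. Maximality of $s$ gives $E_i\chq L'=0$, and adjunction gives a surjection $L'\acts L(i^s)\to L$.
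\end{proof}

Let $\mathbf i=(i_1,\dots,i_r)$ be a sequence in $J$. The \emph{string} of $0\ne u\in G_\beta$ along $\mathbf i$ is the lexicographically largest $(s_1,\dots,s_r)$ with $E_{i_r}^{s_r}\cdots E_{i_1}^{s_1}u\ne0$. The string of a module is that of its character. We call $\mathbf i$ \emph{exhaustive} for $\beta$ if the string of every $L\in\Irr(\beta)$ has sum $\|\beta\|_\theta$. Listing $J$ sufficiently many times produces such a sequence.

\begin{corollary}\label{cor:strings}
Let $\mathbf i$ be exhaustive for $\beta$.
\begin{enumerate}
\item If $L\in\Irr(\beta)$ has string $(s_1,\dots,s_r)$, then, up to shift, $L\cong L_1$, where
\begin{equation}\label{eq:heads}
L_{r+1}=\Bbbk,\qquad L_k=\hd\bigl(L_{k+1}\acts L(i_k^{s_k})\bigr).
\end{equation}
The module $L_1$ is absolutely irreducible and self-dual, and the coefficient of the word $i_r^{s_r}\cdots i_1^{s_1}$ in $\chq L_1$ is $\prod_k[s_k]!$.
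\item The irreducible characters form a basis of $G_\beta$ and remain linearly independent at $q=1$. Every non-zero element of $G_\beta$ has the string of some $L\in\Irr(\beta)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Iterating Lemma \ref{lem:crystal} gives \eqref{eq:heads}, the coefficient, and embeddings $\operatorname{End}(L_k)\subseteq\operatorname{End}(L_{k+1})$. The dual of $L_1$ has the same string and the same coefficient, so it is isomorphic to $L_1$. By (1), distinct irreducibles have distinct strings. In a non-trivial linear combination of their characters the largest string present cannot cancel, and (2) follows.
\end{proof}

\begin{lemma}\label{lem:A2}
Let $i\cdot j=-1$ and $0\neq u\in G_\beta$ with $E_iu=0$. Let $s$ be maximal such that $u'=E_j^su\ne0$. Then $E_i^{s+1}u'=0$, and $u'$ is killed by every monomial in $E_i,E_j$ which involves $E_j$.
\end{lemma}

\begin{proof}
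The algebra generated by $E_i,E_j$ is spanned by the monomials $E_i^cE_j^bE_i^a$ with $c\le b$. This is the usual monomial basis in type $\mathtt A_2$, which is triangular with respect to a PBW basis. Such a monomial kills $u$ if $a>0$ or $b>s$. Hence so does every monomial of degree greater than $s$ in $E_j$, and so does $E_i^{s+1}E_j^s$.
\end{proof}

\section{The Enomoto--Kashiwara algebra and its characters}\label{sec:EK}

\subsection{Highest weight modules}

Let $\ff$ be the $\Q(q)$-algebra with generators $f_i$ $(i\in J)$ and the $q$-Serre relations, graded by $|f_i|=i$. It is a flat deformation of the enveloping algebra $U(\nn)$ of one half of the Kac--Moody algebra \cite[\S33.1]{Lus}, and in particular a domain. It has a non-degenerate symmetric form and $q$-derivations $e'_i,e_i^*$ with
\[
(e'_iy,z)=(y,f_iz),\qquad(e_i^*y,z)=(y,zf_i),
\]
see \cite[\S2.1]{EK2}. The anti-automorphism fixing the $f_i$ is an isometry.

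The Enomoto--Kashiwara algebra $\BB$ is generated by $E_i,F_i$ and commuting invertible elements $T_i=T_{\theta(i)}$. The relations are \eqref{eq:EF}, the $q$-Serre relations for the $E_i$ and for the $F_i$, and
\[
T_iE_jT_i^{-1}=q^{(\gamma_i,\gamma_j)}E_j,\qquad T_iF_jT_i^{-1}=q^{-(\gamma_i,\gamma_j)}F_j.
\]
Write $y\mapsto y^+$ and $y\mapsto y^-$ for the homomorphisms $\ff\to\BB$ sending $f_i$ to $E_i$ and to $F_i$. By \cite[Lemma 2.9]{EK2}, for homogeneous $y$,
\begin{equation}\label{eq:comm}
E_iy^-=q^{-i\cdot|y|}y^-E_i+(e_i'y)^-+q^{-i\cdot(|y|-\theta(i))}(e^*_{\theta(i)}y)^-T_i .
\end{equation}

Our $\BB$-modules are graded by weights $\mu\in\mathfrak t$ with all $(\mu,\gamma_i)\in\Z$. The operator $F_i$ lowers the weight by $\gamma_i$, and $T_i$ acts on weight $\mu$ by $q^{(\mu,\gamma_i)}$. We put $\Ch N=\sum\dim N_\mu\,e^\mu$. The Verma module $M(\mu)$ is free of rank one over $\ff$, so $\Ch M(\mu)=e^\mu/D$. Its irreducible quotient $V(\mu)$ has a non-degenerate form for which $E_i$ and $F_i$ are adjoint. Moreover, $V(\mu)$ is isomorphic to the subspace of $\ff$ generated from $1$ by the operators
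\begin{equation}\label{eq:twosided}
F_i(y)=f_iy+q^{(\mu,\gamma_i)-i\cdot|y|}\,yf_{\theta(i)}.
\end{equation}
These facts are proved in \cite[\S2.3]{EK2}, by arguments which do not use dominance of $\mu$. The module $\ttt V(\lambda)$ of the introduction is $V(\Lambda)$.

\begin{lemma}\label{lem:K}
The graded dual $K$ of $G$ is a quotient of $M(\Lambda)$, with $E_i,F_i$ adjoint to $F_i,E_i$. We have $\dim K_{\Lambda-\beta}=|\Irr(\beta)|$.
\end{lemma}

\begin{proof}
Let $v$ generate $M(\Lambda)$. For $u\in G$, let $\langle u,F_{\nu_n}\cdots F_{\nu_1}v\rangle$ be the coefficient of $\nu$ in $u$. This pairing is well defined by the Serre relations, it is non-degenerate in $u$, and $\langle E_iu,z\rangle=\langle u,F_iz\rangle$. Since \eqref{eq:EF} holds on both sides, induction on the degree of $z$ gives $\langle F_iu,z\rangle=\langle u,E_iz\rangle$. Thus $G^\perp$ is a submodule and $K=M(\Lambda)/G^\perp$. The dimension is given by Corollary \ref{cor:strings}.
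\end{proof}

\subsection{The Casimir operator}

For $\alpha=i_1+\dots+i_n\in\N[J]$, put $\eta_\alpha=(-1)^nq^{-\sum_{k<l}i_k\cdot i_l}$, so that $\eta_{\alpha+i}=-q^{-i\cdot\alpha}\eta_\alpha$. Let $\{y\}$ and $\{y^\vee\}$ be dual homogeneous bases of $\ff$, and set
\[
\Theta=\sum_y\eta_{|y|}\,y^-(y^\vee)^+ .
\]
This sum acts on any module whose weights lie in a set $\mu_0-\Qt$. It preserves weights and submodules, and it fixes each vector killed by all the $E_i$.

\begin{prop}\label{prop:casimir}
We have $E_i\Theta=-\Theta T_iE_{\theta(i)}$ and $\Theta F_i=-F_{\theta(i)}T_i\Theta$. Consequently, the operator $C$ acting on weight $\mu$ by $q^{|\mu+\rho|^2-|\mu_0+\rho|^2}\Theta^2$ commutes with $\BB$. On a highest weight subquotient of highest weight $\mu$, it is the scalar $q^{|\mu+\rho|^2-|\mu_0+\rho|^2}$.
\end{prop}

\begin{proof}
Put $j=\theta(i)$. By adjointness,
\[
\sum_y e_i'y\otimes y^\vee=\sum_y y\otimes f_iy^\vee,\qquad
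\sum_y e_j^*y\otimes y^\vee=\sum_y y\otimes y^\vee f_j .
\]
Hence \eqref{eq:comm} gives
\[
E_i\Theta=\sum_y\bigl(q^{-i\cdot|y|}\eta_{|y|}+\eta_{|y|+i}\bigr)y^-E_i(y^\vee)^+
+\sum_yq^{-i\cdot|y|}\eta_{|y|+j}\,y^-T_i(y^\vee)^+E_j .
\]
The first sum vanishes. Since $T_i(y^\vee)^+=q^{(i+j)\cdot|y|}(y^\vee)^+T_i$, the second equals $-\Theta T_iE_j$. The anti-automorphism of $\BB$ which swaps $E_i$ with $F_i$ and fixes $T_i$ also fixes each homogeneous part of $\Theta$. Applying it gives the second identity.

It follows that $\Theta^2F_i=F_iT_i^2\Theta^2$ and $E_i\Theta^2=\Theta^2T_i^2E_i$. As $|\mu+\rho|^2-|\mu-\gamma_i+\rho|^2=2(\mu,\gamma_i)$, the operator $C$ commutes with $\BB$. Evaluating it on a highest weight vector gives the scalar.
\end{proof}

Therefore every composition factor $V(\mu-\beta)$ of $M(\mu)$ satisfies
\begin{equation}\label{eq:link}
|\mu-\beta+\rho|^2=|\mu+\rho|^2 .
\end{equation}
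Inverting the unitriangular matrix of multiplicities, as in \cite[Proposition 9.8]{Kac}, we obtain the following.

\begin{corollary}\label{cor:link}
If $N$ is a quotient of $M(\mu)$, then $D\Ch N$ involves only exponentials $e^{\mu-\beta}$ with $\beta\in\Qt$ satisfying \eqref{eq:link}.
\end{corollary}

\subsection{Rank one}

In this subsection $J=\{i,j\}$ with $j=\theta(i)$. We drop the subscript from $\gamma_i,d_i,\ell_i$, and put $t=e^{-\gamma}$. For $\beta=n\gamma$ with $n>0$, condition \eqref{eq:link} reads
\begin{equation}\label{eq:link1}
2(\mu,\gamma)=d(n-1).
\end{equation}
In particular, $M(\mu)$ is irreducible if $d>0>(\mu,\gamma)$ or $d\le0<(\mu,\gamma)$. Note that $D=(1-t)^2$ if $d=2$, and $D=(1-t)^2(1-t^2)$ if $d=1$.

\begin{prop}\label{prop:real}
Let $d>0$. Then $K=V(\Lambda)$ and $D\Ch K=e^\Lambda(1-t^{1+2\ell/d})$. Moreover:
\begin{enumerate}
\item If $d=2$, then $(j,i)$ is exhaustive, and all strings along it satisfy $s_2\le\ell$.
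\item If $d=1$, then $(i,j,i)$ is exhaustive, and all strings along it satisfy $s_3\le\ell$. If $s_3=\ell$, then $s_2-s_3$ is even.
\end{enumerate}
\end{prop}

\begin{proof}
Let $L$ be irreducible. Apply Lemma \ref{lem:crystal} along all but the last entry of the given sequence. The resulting module has a single word, of the form $i^s$. For $d=2$ this holds because $E_i$ and $E_j$ commute, and for $d=1$ it follows from Lemma \ref{lem:A2}. So the sequence is exhaustive, and $s$ is the last entry of the string. If $s>0$, then $\tau_0$ vanishes on this module, hence so does $x_1^\ell$ by \eqref{eq:tau0}. Thus $s\le\ell$.

It follows that $\dim K_{\Lambda-n\gamma}$ is bounded if $d=2$ and grows at most linearly if $d=1$. In both cases $K\ne M(\Lambda)$. Put $r=1+2\ell/d$. By \eqref{eq:link1}, the only possible composition factor of $M(\Lambda)$ other than $V(\Lambda)$ is the irreducible module $M(\Lambda-r\gamma)$. So each non-zero quotient has character $e^\Lambda(1-kt^r)/D$ for some $k\in\N$. The series $(1-kt^r)/D$ is positive for $0<t<1$, whence $k\le1$. Therefore $k=1$ both for $K$ and for $V(\Lambda)$.

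It remains to prove the parity statement, so let $d=1$. By Lemma \ref{lem:A2}, every string has $s_3\le s_2$. The triples with this property have generating series $1/D$, so all those with sum at most $2\ell$ occur as strings.

Suppose that $L$ has string $(0,s_2,s_3)$, and let $N$ be the one-dimensional KLR module with word $ij$. The words of $L\acts N$ are the shuffles of the words of $L$ with $ij$ or with $jj$. None of them ends in $i$ or in $j^{s_2+3}$. Those ending in $j^{s_2+2}$ arise precisely by inserting $jj$ into the tail of a word ending in $j^{s_2}$. Hence $L\acts N$ has string $(0,s_2+2,s_3)$. Also, $(s_1,s_2,s_3)$ is a string for every $s_1$, by Lemma \ref{lem:crystal}. We have now produced all the triples
\[
(s_1,\ s_3+\delta+2c,\ s_3)\qquad(s_1,c\geq0,\quad\delta\in\{0,1\},\quad 2s_3+\delta\le2\ell).
\]
Their generating series is $(1-t^{2\ell+1})/D$, so there are no other strings.
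\end{proof}

\begin{prop}\label{prop:imag}
Let $d\le0$. Then $K=V(\Lambda)$ and $D\Ch K=e^\Lambda\sigma$, where
\begin{equation}\label{eq:sigma}
\sigma=\begin{cases}
1&\text{if }\ell>0,\\
1-t&\text{if }\ell=0,\ d<0,\\
\prod_{n\ \mathrm{odd}}(1-t^n)&\text{if }\ell=0,\ d=0.
\end{cases}
\end{equation}
\end{prop}

\begin{proof}
If $\ell>0$, then $M(\Lambda)$ is irreducible. If $\ell=0$ and $d<0$, then \eqref{eq:link1} shows, as above, that each non-zero quotient of $M(\Lambda)$ has character $e^\Lambda(1-kt)/D$. Since $\tau_0$ is invertible, $\dim K_{\Lambda-\gamma}=1$. Since $V(\Lambda)_{\Lambda-\gamma}\ne0$, we have $k=1$ for both modules.

Now let $\ell=d=0$. Then $\nn$ is of type $\mathtt A_1^{(1)}$. We realize it in $\mathfrak{sl}_2[z]$ by $f_i=z\mathsf e_{12}$ and $f_j=z\mathsf e_{21}$, where $\mathsf e_{ab}$ denotes a matrix unit. The symmetric matrices in $\nn$ form a subspace $\nn^{\mathrm s}$ of dimension one in each positive degree. The antisymmetric ones form a subalgebra $\nn^{\mathrm a}$, with basis $z^{2k+1}(\mathsf e_{12}-\mathsf e_{21})$ for $k\geq0$. Thus $\sigma/D=\sum p(n)t^n$, where $p$ is the partition function. As $V(\Lambda)$ is a quotient of $K$, it suffices to prove that
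\begin{equation}\label{eq:sandwich}
|\Irr(n\gamma)|\le p(n)\le\dim V(\Lambda)_{\Lambda-n\gamma}.
\end{equation}

At $q=1$, formula \eqref{eq:twosided} becomes the action $X\cdot y=Xy+yX^{\mathsf T}$ of $\nn$ on $U(\nn)$. For $X_1,\dots,X_k\in\nn^{\mathrm s}$, the element $X_1\cdots X_k\cdot1$ equals $2^kX_1\cdots X_k$ modulo lower terms in the PBW filtration. Ranks cannot increase under specialization, so the second inequality follows. We prove the first in three steps.

\emph{Step 1: contracting two arrows.} Reversing an arrow of $\Gamma$ only rescales generators \cite[Proposition 2.6(3)]{P}, so we may assume that $\Gamma$ is an oriented $2$-cycle. Let $\tilde\Gamma$ be the cycle $1\to3\to-3\to-1\to1$, with $\theta(k)=-k$ and zero framing. Put $R=\RR_{n\gamma}$, and let $\tilde R$ be the algebra of $\tilde\Gamma$ with dimension vector $n(\gamma_1+\gamma_3)$. Given a word $\nu$ of length $n$ in $i,j$, form $\tilde\nu$ by replacing $i$ with the pair $(1,3)$ and $j$ with the pair $(-3,-1)$. Put $e=\sum_\nu e(\tilde\nu)$. Call a word \emph{bad} if it arises from some $\tilde\nu$ by reversing at least one of these $n$ pairs. We claim that there is a homomorphism
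\[
\phi\colon e\tilde Re\to R,\qquad\phi(e(\tilde\nu))=e(\nu),\qquad\phi(e\tilde Re(\mu)\tilde Re)=0\ \text{ for bad }\mu .
\]

First let $\Bbbk=\CC$. We use the following result of \cite[Theorem 4.17 and \S9]{VV}. Let $\mathcal X$ be the stack of orthogonal representations of the quiver with the given dimension vector. Let $\pi_\nu\colon\mathcal X_\nu\to\mathcal X$ parametrize invariant complete isotropic flags whose isotropic members have the dimension vectors of the right factors of $\nu$. Then the orientifold KLR algebra is the Ext-algebra of $\bigoplus_\nu\pi_{\nu!}\CC$, with the $e(\nu)$ as projections. Its action on $\bigoplus_\nu H^*(\mathcal X_\nu)$ is a polynomial representation, given by formulas over $\Z$, in which the $x_l$ are the Chern classes of the tautological line bundles.

Let $\mathcal U$ be the open substack of $\tilde{\mathcal X}$ on which the arrow $1\to3$, and hence its adjoint $-3\to-1$, is invertible. Contracting these arrows identifies $\mathcal U$ with $\mathcal X$. Over $\mathcal U$, an invariant subspace $Y$ satisfies $\dim Y_1\le\dim Y_3$ and $\dim Y_{-3}\le\dim Y_{-1}$. Hence there are no flags of bad type over $\mathcal U$. The even-dimensional members of a flag of type $\tilde\nu$ form a flag of type $\nu$, and every flag of type $\nu$ has a unique such refinement. Thus $\tilde{\mathcal X}_{\tilde\nu}|_{\mathcal U}\cong\mathcal X_\nu$, and restriction to $\mathcal U$ defines $\phi$.

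The homomorphism $\phi$ is compatible with restriction in cohomology, which is the map $x_{2l-1},x_{2l}\mapsto x_l$. This map is surjective on integral polynomials. So if $a\in e\tilde Re$ has integer coordinates in the PBW basis, then $\phi(a)$ preserves integral polynomials. The polynomial representation is faithful over every field, and therefore $\phi(a)$ has integer coordinates too. Thus $\phi$ is defined over $\Z$, and the claim follows for all $\Bbbk$.

\emph{Step 2: lifting characters.} Let $L\in\Irr(n\gamma)$. Let $\bar R$ be the quotient of $\tilde R$ by the ideal generated by the bad idempotents, and put $\tilde L=\bar Re\otimes_{e\bar Re}L$, using $\phi$. This module is finite-dimensional, because $\tilde R$ is finite over its centre. It has no bad words, and $e\tilde L=L$.

By the Serre relations, $f_{\nu_1}\cdots f_{\nu_n}\mapsto\dim e(\nu)L$ is a linear functional $\chi$ on $U(\nn)$. In the same way, $\tilde L$ defines a functional $\tilde\chi$ on $U(\tilde\nn)$. Realize $\tilde\nn$ in $\mathfrak{sl}_4[w]$ by
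\[
f_1=w\mathsf e_{13},\qquad f_3=w\mathsf e_{32},\qquad f_{-3}=w\mathsf e_{24},\qquad f_{-1}=w\mathsf e_{41}.
\]
Setting $z=w^2$ embeds $\nn$ in $\tilde\nn$, with $f_i=[f_1,f_3]$ and $f_j=[f_{-3},f_{-1}]$. Expanding these commutators in $f_{\nu_1}\cdots f_{\nu_n}$ gives the word $\tilde\nu$ and bad words. Hence $\chi$ is the restriction of $\tilde\chi$.

\emph{Step 3: counting.} Put $X=f_1-f_{-1}$ and $Y=f_3-f_{-3}$. Since $\tau_0$ is invertible, $\tilde\chi$ kills the right ideal generated by $X$ and $Y$. This ideal contains the Lie algebra which they generate. Matrix multiplication gives
\[
H:=[X,Y]=z(\mathsf e_{12}-\mathsf e_{21}),\qquad(\ad H)^2X=-z^2X .
\]
Thus $[(\ad H)^{2k}X,Y]=(-1)^kz^{2k}H$, and these elements span $\nn^{\mathrm a}$. So $\chi$ factors through $U(\nn)/\nn^{\mathrm a}U(\nn)$, whose degree $n$ part has dimension $p(n)$. By Corollary \ref{cor:strings}(2), the functionals $\chi$ for different $L$ are linearly independent. This proves \eqref{eq:sandwich}.
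\end{proof}

\subsection{The character formula}

Let $J$ be arbitrary again. Let $\BB_i$ be the Enomoto--Kashiwara algebra of $\{i,\theta(i)\}$, and define $M_i(\mu)$, $V_i(\mu)$, $D_i$ accordingly. For imaginary $i$, let $\sigma_i$ be the series \eqref{eq:sigma} in $t=e^{-\gamma_i}$.

In this subsection $N$ denotes either $K$ or its quotient $V(\Lambda)$, and $v$ is its highest weight vector. The $\BB_i$-submodule of $K$ generated by $v$ is the module $K$ of the subquiver on $\{i,\theta(i)\}$. So Propositions \ref{prop:real} and \ref{prop:imag} give, in both cases,
\begin{equation}\label{eq:integrable}
\BB_iv\cong V_i(\Lambda)\qquad(i\in I).
\end{equation}

\begin{lemma}\label{lem:restrict}
Let $i$ be real. As a $\BB_i$-module, $N$ is a direct sum of modules $V_i(\mu)$ with $(\mu,\gamma_i)\ge0$. The series $e^\rho D\Ch N$ is anti-invariant under $r_i$.
\end{lemma}

\begin{proof}
Put $t=e^{-\gamma_i}$. The subquiver on $\{i,\theta(i)\}$ has finite type. The longest element of its Weyl group permutes the positive roots not supported on it, preserving multiplicities. The map $\alpha\mapsto\alpha+\theta(\alpha)$ intertwines this element with $r_i$. Hence $D/D_i$ is $r_i$-invariant. In particular, for $\kappa\in\sum_{j\in I\setminus\{i\}}\N\gamma_j$, the coefficient of $e^{-\kappa}$ in $D_i/D$ is a polynomial $g(t)$.

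Consider the $\BB_i$-module $N^\kappa=\bigoplus_nN_{\Lambda-\kappa-n\gamma_i}$, with Hilbert series $h(t)$. By \eqref{eq:integrable}, $v$ is killed by a non-zero element of $\ff$ lowering weights by $r\gamma_i$, where $r=1+2\ell_i/d_i$. As $\ff$ is a domain, we have coefficientwise
\[
h(t)\le(1-t^r)\,g(t)/D_i(t).
\]
Thus $D_i(t)h(t)\to0$ as $t\to1^-$, and $N^\kappa$ has no Verma module as a subquotient. But $V_i(\mu)=M_i(\mu)$ if $(\mu,\gamma_i)<0$. So every composition factor $V_i(\mu)$ of $N^\kappa$ has $(\mu,\gamma_i)\ge0$. Only finitely many weights of $N^\kappa$ have this property, so $N^\kappa$ has finite length.

The values of $|\mu+\rho|^2$ at these weights are distinct. Hence, in a generalized eigenspace of the Casimir operator of $\BB_i$, all composition factors equal a single $V_i(\mu)$. Such a module is generated by its $\mu$-weight space, and each non-zero vector in that space generates a copy of $V_i(\mu)$. This proves the first claim. The second follows because $e^\rho D_i\Ch V_i(\mu)=e^{\mu+\rho}-e^{r_i(\mu+\rho)}$, by Proposition \ref{prop:real}.
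\end{proof}

Call a subset $A\subseteq I$ \emph{null} if it consists of imaginary vertices $i$ with $\ell_i=0$, and the $\gamma_i$ $(i\in A)$ are pairwise orthogonal. The empty set is null. Put
\[
S_\lambda=\sum_{A\ \mathrm{null}}\ \prod_{i\in A}(\sigma_i-1).
\]

\begin{theorem}\label{thm:char}
For every framing $\lambda$ and every field $\Bbbk$, we have $K=V(\Lambda)$ and
\begin{equation}\label{eq:WKB}
\Ch V(\Lambda)=\frac{1}{e^\rho D}\sum_{w\in W}\det(w)\,w\bigl(e^{\Lambda+\rho}S_\lambda\bigr).
\end{equation}
\end{theorem}

\begin{proof}
It suffices to prove that both choices of $N$ have the character \eqref{eq:WKB}. By Lemma \ref{lem:restrict}, the support of $e^\rho D\Ch N$ is a $W$-stable subset of $\Lambda+\rho-\Qt$. In a given orbit, choose $\Lambda+\rho-\beta$ with $\|\beta\|_\theta$ minimal. Then $(\Lambda+\rho-\beta,\gamma_i)\ge0$ for all real $i$. Writing $\beta=\sum k_i\gamma_i$, Corollary \ref{cor:link} gives
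\[
\sum_{i\in I}k_i\,(\gamma_i,2\Lambda+2\rho-\beta)=0 .
\]
For real $i$, the pairing is at least $(\gamma_i,\Lambda+\rho)>0$. For imaginary $i$ with $k_i>0$, it equals $2\ell_i-(\gamma_i,\beta-\gamma_i)$. This is non-negative, since $(\gamma_i,\gamma_j)\le0$ for all $j$. So every summand vanishes, and the support of $\beta$ is null.

Conversely, if $\beta$ has null support, then $(\Lambda+\rho-\beta,\gamma_i)>0$ for all real $i$. Such weights have trivial stabilizers and lie in distinct orbits \cite[Proposition 3.12]{Kac}. Therefore
\[
e^\rho D\Ch N=\sum_{w\in W}\det(w)\,w(e^{\Lambda+\rho}S),
\]
where $S$ is the sum of the terms of $e^{-\Lambda}D\Ch N$ with null support.

Let $A$ be null. The algebras $\BB_i$ $(i\in A)$ commute on $N$. By \eqref{eq:integrable}, the module which they generate from $v$ is a quotient of $\bigotimes_{i\in A}V_i(\Lambda)$. This tensor product is irreducible, since it is generated by its top weight space and no other weight vector is killed by all the raising operators. Hence the terms of $e^{-\Lambda}D\Ch N$ with support contained in $A$ add up to $\prod_{i\in A}\sigma_i$. Those with support equal to $A$ add up to $\prod_{i\in A}(\sigma_i-1)$. Thus $S=S_\lambda$.
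\end{proof}

\section{Finite-dimensional representations of orientifold KLR algebras}\label{sec:rep}

\subsection{The number of irreducibles}

Lemma \ref{lem:K}, Theorem \ref{thm:char} and the self-duality of $V(\Lambda)$ give the following. In characteristic zero, the first assertion is due to Varagnolo and Vasserot \cite[Theorem 8.31]{VV}.

\begin{theorem}\label{thm:count}
For every $\Gamma$, $\lambda$ and $\Bbbk$, we have $G\cong V(\Lambda)$ as $\BB$-modules. The number of irreducible graded $\ttt\RR(\beta;\lambda)$-modules, up to isomorphism and shift, is the coefficient of $e^{\Lambda-\beta}$ in \eqref{eq:WKB}. In particular, it does not depend on $\Bbbk$.
\end{theorem}

\subsection{Admissible multisegments}

From now on $\Gamma$ is the quiver $\mathtt A_\infty$ of \cite[\S4]{P}. Its vertices are the odd integers, $k$ is joined to $k\pm2$, and $\theta(k)=-k$. Thus $d_1=1$ and $d_k=2$ for $k\geq3$.

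A \emph{multisegment} is a finite sum $\mm=\sum m_{a,b}[a,b]$, where $a\le b$ are odd and $m_{a,b}\in\N$. Put $\gamma_{a,b}=\gamma_a+\gamma_{a+2}+\dots+\gamma_b$ and $\ttt|\mm|=\sum m_{a,b}\gamma_{a,b}$. For odd $a<0$, put
\[
\Lambda^a=\Lambda-\sum_{a'<a}\sum_{b}m_{a',b}\,\gamma_{a',b},\qquad\ell^a_k=(\Lambda^a,\gamma_k).
\]

\begin{definition}\label{def:adm}
The multisegment $\mm$ is \emph{$\lambda$-admissible} if, for every odd $a<0$:
\begin{enumerate}
\item[(A1)] $m_{a,k}\le\ell_k^a$ for odd $k$ with $1\le k\le-a$;
\item[(A2)] $m_{a,-k}+m_{a,k}-m_{a,k-2}\le\ell_k^a$ for odd $k$ with $3\le k\le-a$;
\item[(A3)] if $m_{a,1}=\ell_1^a$, then $m_{a,-1}$ is even.
\end{enumerate}
\end{definition}

Fix $h=2n-1$, and restrict to the vertices in $[-h,h]$. The conditions with $a<-h$ are then automatic.

\begin{prop}\label{prop:patterns}
The number of $\lambda$-admissible $\mm$ with $\ttt|\mm|=\beta$ is $|\Irr(\beta)|$.
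\end{prop}

\begin{proof}
Take $\mathfrak t$ with an orthonormal basis $\epsilon_1,\dots,\epsilon_n$, put $\epsilon_0=0$ and $\epsilon_{-k}=-\epsilon_k$, and identify
\[
\gamma_{a,b}=\epsilon_{(b+1)/2}-\epsilon_{(a-1)/2}.
\]
The $\gamma_{a,b}$ with $a+b<0$ are the positive roots of $\mathfrak{so}_{2n+1}$, each occurring once. Its Weyl group is $W$, and $S_\lambda=1$. Let $\chi_\Lambda$ be the character of its irreducible representation with highest weight $\Lambda$. By Theorem \ref{thm:count} and Weyl's formula,
\begin{equation}\label{eq:factor}
\sum_\beta|\Irr(\beta)|\,e^{\Lambda-\beta}=\chi_\Lambda\prod_{a+b\ge0}(1-e^{-\gamma_{a,b}})^{-1}.
\end{equation}

We compare this with the sum of $e^{\Lambda-\ttt|\mm|}$ over admissible $\mm$. For $a=1-2p$, write $m_{a,-1}=2c_p+\delta_p$ with $\delta_p\in\{0,1\}$. The conditions indexed by $a$ involve only the first $p$ coordinates of $\Lambda^a$. If $a'<a$ and $a'+b\ge0$, these coordinates of $\gamma_{a',b}$ vanish. Moreover, $2\gamma_{a',-1}=\gamma_{a',-a'}$. So the $c_p$, and the $m_{a,b}$ with $a+b>0$, do not enter the conditions. They contribute the product in \eqref{eq:factor}, and we now set them to zero.

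For $a=1-2p$ and $1\le k\le p$, let $\mu_{p,k}$ be the $k$-th coordinate of $\Lambda^a$, and put $\mu'_{p,k}=\mu_{p,k}-m_{a,2k-1}$. Then $\mu_{p-1,k}=\mu'_{p,k}+m_{a,-2k-1}$ for $k<p$. This is an invertible integral change of variables, with top row $(\mu_{n,k})_k=\Lambda$. Conditions (A1)--(A3), together with $m_{a,b}\geq0$, become
\begin{gather*}
0\le\mu'_{p,1}\le\mu_{p,1}\le\mu'_{p,2}\le\dots\le\mu'_{p,p}\le\mu_{p,p},\\
\mu'_{p,1}\le\mu_{p-1,1}\le\mu'_{p,2}\le\dots\le\mu_{p-1,p-1}\le\mu'_{p,p},\\
\delta_p=0\quad\text{if}\quad\mu'_{p,1}=0 .
\end{gather*}
The $p$-th coordinate of $\Lambda-\ttt|\mm|$ is
\[
2\sum_k\mu'_{p,k}-\sum_k\mu_{p,k}-\sum_k\mu_{p-1,k}-\delta_p .
\]
By \cite[Theorem 3.1]{Mol}, where the opposite sign convention is used, these arrays index a weight basis of the representation with character $\chi_\Lambda$, and the last display gives the weights. So they contribute $\chi_\Lambda$.
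\end{proof}

\subsection{Irreducibles and global dimension}

Consider the sequence
\[
\mathbf i=(h;\ \ h-2,h;\ \ h-4,h-2,h;\ \ \dots;\ \ -h,\dots,h).
\]
We label by $(a,b)$ the position of the letter $b$ in the block starting with $a$. For a multisegment $\mm$, let $\mathbf s(\mm)$ be the tuple with entries $s_{a,b}=\sum_{c\ge b}m_{a,c}$. Let $\ttt L(\mm)$ be the module $L_1$ defined from this tuple by \eqref{eq:heads}, and let $\nu(\mm)$ be the word $i_r^{s_r}\cdots i_1^{s_1}$. Increasing $h$ only inserts zeros into $\mathbf s(\mm)$, so neither depends on $h$.

\begin{theorem}\label{thm:main}
Let $\lambda$ and $\Bbbk$ be arbitrary, and let $\mm$ be $\lambda$-admissible with $\ttt|\mm|=\beta$. Then:
\begin{enumerate}
\item The $\ttt\RR(\beta;\lambda)$-module $\ttt L(\mm)$ is absolutely irreducible.
\item Its string along $\mathbf i$ is $\mathbf s(\mm)$, and $\dim_qe(\nu(\mm))\,\ttt L(\mm)=\prod_{a\le b}[s_{a,b}]!$.
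\item It is isomorphic to its graded dual.
\item Every irreducible graded $\ttt\RR(\beta;\lambda)$-module is isomorphic to a shift of $\ttt L(\mm)$ for exactly one such $\mm$.
\end{enumerate}
\end{theorem}

\begin{proof}
We show that $\mathbf i$ is exhaustive, and that the string of every $L\in\Irr(\beta)$ is $\mathbf s(\mm)$ for an admissible $\mm$. The map $L\mapsto\mm$ is then injective by Corollary \ref{cor:strings}, hence bijective by Proposition \ref{prop:patterns}. All four statements follow from Corollary \ref{cor:strings}(1).

Let $(s_{a,b})$ be the string of $L$, and put $s_{a,h+2}=0$. Define
\[
u_{h,h}=\chq L,\qquad u_{a,b+2}=E_b^{s_{a,b}}u_{a,b},\qquad u_{a-2,a-2}=u_{a,h+2}.
\]
We claim that
\begin{equation}\label{eq:vanish}
E_ju_{a,b}=0\qquad(a\le j\le h,\ j\ne b).
\end{equation}
We argue by induction along $\mathbf i$. The claim is empty for $u_{h,h}$, and for $u_{a-2,a-2}$ it is the claim for $u_{a,h+2}$. Consider $u_{a,b+2}$. It is killed by $E_b$, by maximality of $s_{a,b}$. It is killed by $E_j$ for $j\geq a$ with $|j-b|>2$, since $E_j$ commutes with $E_b$. If $b>a$, apply Lemma \ref{lem:A2} to $u_{a,b-2}$, with $(i,j)=(b,b-2)$. This gives $E_{b-2}u_{a,b+2}=0$, proving \eqref{eq:vanish}, and also $s_{a,b}\le s_{a,b-2}$.

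In particular, $u_{-h,h+2}$ is killed by all the $E_j$, so $\mathbf i$ is exhaustive. The numbers $m_{a,b}=s_{a,b}-s_{a,b+2}$ define a multisegment $\mm$ with $\ttt|\mm|=\beta$, and the string of $L$ is $\mathbf s(\mm)$. For $a<0$, the weight of $u_{a,b+2}$ is
\begin{equation}\label{eq:weight}
\Lambda^a-\sum_{c>b}s_{a,c}\gamma_c .
\end{equation}

By Theorem \ref{thm:count} and Lemma \ref{lem:restrict}, $G$ is a direct sum of $\BB_k$-modules $V_k(\mu)$ with $(\mu,\gamma_k)\ge0$. Take the string of a homogeneous $u\in G$ along one of the rank one sequences in Proposition \ref{prop:real}. It is the largest of the strings of the components of $u$. These sequences are exhaustive in rank one, so a component attaining the maximum lies in a summand $V_k(\mu)$, where $\mu$ is the weight reached at the end of the string. Hence the string of $u$ obeys Proposition \ref{prop:real} with $\ell=(\mu,\gamma_k)$. We apply this three times, using \eqref{eq:vanish} and \eqref{eq:weight}.

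Let $3\le k\le-a$. The string of $u_{a,k}$ along $(-k,k)$ is $(0,s_{a,k})$, and it ends at $u_{a,k+2}$. Thus $s_{a,k}\le\ell_k^a+s_{a,k+2}$, which is (A1).

The string of $u_{a,-k}$ along $(k,-k)$ is $(0,s_{a,-k})$, and it ends at $u_{a,-k+2}$. Thus
\[
s_{a,-k}\le\ell^a_k+s_{a,-k+2}+s_{a,k-2}-2s_{a,k}+s_{a,k+2},
\]
which is (A2).

Finally, the string of $u_{a,-1}$ along $(1,-1,1)$ is $(0,s_{a,-1},s_{a,1})$, and it ends at $u_{a,3}$. Thus $s_{a,1}\le\ell_1^a+s_{a,3}$, and in the case of equality $s_{a,-1}-s_{a,1}$ is even. These are (A1) for $k=1$ and (A3).
\end{proof}

\begin{remark}\label{rem:words}
For $\lambda=0$, the admissible multisegments are the sums of segments $[a,b]$ with $a+b>0$ and of doubled segments $2[a,-1]$. Replacing $2[a,-1]$ by $[a,-a]$ recovers the indexing set of \cite{EK2} and \cite[Theorem 4.10]{P}.

For $\lambda\ne0$, the classification by highest words in \cite{P} can fail. Let $\ell_1=1$, and consider $\ttt L([-1,1])$ and $\ttt L(2[-1,-1])$. All their words end in $-1$. The first module contains the word $(1,-1)$. So does the second: otherwise $\tau_0$, and hence $x_1$, would vanish on it, which is impossible for a non-zero nil-Hecke module of rank two. Thus both have highest word $(1,-1)$ in the anti-lexicographic order.
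\end{remark}

We finish with the global dimension. A \emph{run} of $\beta$ is a maximal set of consecutive positive odd integers $k$ such that $\gamma_k$ occurs in $\beta$. The second part of the next proposition is a consequence of known results on affine Hecke algebras.

\begin{prop}\label{prop:gldim}
If $\sum_{k\in X}\ell_k\ge2$ for some run $X$ of $\beta$, then the graded algebra $\ttt\RR(\beta;\lambda)$ has infinite global dimension. If there is no such run and $\operatorname{char}\Bbbk=0$, its global dimension is $\|\beta\|_\theta$.
\end{prop}

\begin{proof}
Put $n=\|\beta\|_\theta$. The global dimension is the largest projective dimension of an irreducible graded module. We first show that its finiteness passes from $\RR_{\beta+\gamma_k}$ to $\RR_\beta$. The functor $M\mapsto M_{(k)}[x_{n+1}^{-1}]$ is exact, and by the PBW theorem it sends projectives to projective $\RR_\beta$-modules. Let $L\in\Irr(\beta)$ and $M=L\acts\Bbbk[x]$, where $\Bbbk[x]$ is the KLR algebra of the letter $k$. The quotient $M_{(k)}/(L\otimes\Bbbk[x])$ is filtered by the lengths of the coset representatives. On its subquotients $x_{n+1}$ acts through the nilpotent operator $x_n$ on $L$. So the functor sends $M$ to $L\otimes\Bbbk[x^{\pm1}]$, and $L$ has finite projective dimension if $M$ does.

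For the first claim we may therefore assume that $\beta=\gamma_{a,b}$, where $0<a\le b$ and $b-a$ is minimal subject to $\ell_a+\ell_{a+2}+\dots+\ell_b\ge2$. If the global dimension were finite, the graded Cartan matrix would have an inverse over $\Z[q^{\pm1}]$, and its determinant would have no zero in $\CC^\times$. If $a=b$, the determinant is $(1-q^{2\ell_a})/(1-q^2)^2$ with $\ell_a\geq2$, which has such a zero.

If $a<b$, then $\ell_a=\ell_b=1$ and the intermediate $\ell_k$ vanish. Identify a word $\nu$ with a Weyl chamber of type $\mathtt B_n$ by setting $y_k=\pm l$ if $\nu_l=\pm k$. Each $\tau_l$ crosses a wall. It has degree one if the wall is the zero set of one of the $n+1$ forms
\[
y_a,\quad y_{a+2}-y_a,\quad\dots,\quad y_b-y_{b-2},\quad-y_b ,
\]
and it is invertible of degree zero otherwise. The only linear relation among these forms is that their sum is zero. So the sets of forms which are negative on a chamber are exactly the proper non-empty subsets $Z$. Each $e(\mu)\RR_\beta e(\nu)$ is free of rank one over $\Bbbk[x_1,\dots,x_n]$. Hence the subsets $Z$ index the indecomposable projectives, and the Cartan matrix is $(1-q^2)^{-n}(q^{|Z\triangle Z'|})$, a multiple of a Varchenko matrix \cite{Var}. Now $(q^{|Z\triangle Z'|})$ is obtained from the $(n+1)$-st tensor power of $\left(\begin{smallmatrix}1&q\\q&1\end{smallmatrix}\right)$ by deleting the first and last rows and columns. By Jacobi's formula for complementary minors, its determinant is $1-q^{2(n+1)}$ times a power of $1-q^2$. This proves the first claim.

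For the second claim, Corollary \ref{cor:strings}(1) allows us to take $\Bbbk=\CC$. Since $\RR_\beta$ is free over $\CC[x_1,\dots,x_n]$, an irreducible module has projective dimension at least $n$. By the decomposition theorem for disjoint quivers \cite{PR}, $\RR_\beta$ is Morita equivalent to the tensor product of the algebras of its runs. So we may assume that there is one run and, rescaling $\tau_0$, that $\lambda$ is zero or a single vertex $k$. By \cite[\S6]{VV}, the finite-dimensional $\RR_\beta$-modules on which the $x_l$ are nilpotent then form a direct summand of the category of finite-dimensional modules over an affine Hecke algebra of type $\mathtt B_n$. Its parameters can be taken positive: the first is any $p>1$, and the second is $p^k$, or generic if $\lambda=0$. An affine Hecke algebra of rank $n$ with positive parameters has global dimension $n$ \cite{OS}. Both algebras are finite over a noetherian centre, so Ext groups between these modules can be computed among finite-dimensional modules. They therefore vanish above degree $n$.
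\end{proof}

\end{document}
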